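# Scaling law of ring intermittency at the edge of the synchronous time scales of chaotic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of the laminar phases at a small distance $\delta$ beyond the boundary $s_l$ of the synchronous time scales, for coupled chaotic oscillators with an expanding return map and a nondegenerate boundary. The exponential distribution of the laminar lengths is proved. The accepted law for their mean, which gives $\langle l\rangle\propto1/\delta$, has to be replaced. In the strongly dissipative limit, with $d$ unstable directions, a uniform expansion rate $h$ and no resonances, we prove that $\langle l\rangle=\delta^{-d/2}\exp\{[h+o(1)]\,s_l\sqrt{2\ln(1/\delta)}\}$. The second factor is produced by the Gaussian tail of the Morlet wavelet.

---

Coupled chaotic oscillators can adjust their motions in several ways, known as phase, lag, generalized and complete synchronization [1]. Time scale synchronization [2] describes these regimes in a common language, by asking on which scales of a wavelet transform the phases of the oscillators are locked.

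Locking is often lost through intermittency, in which long laminar phases are separated by slips of the phase difference. One form of this behavior, ring intermittency, was introduced in [3]. Zhuravlev *et al.* [4] found its statistics in an electronic circuit and in coupled Rössler systems when the observation scale was moved past the end of the synchronous range. Related studies treat its coexistence with other types of intermittency [5], the effect of noise [6], and the structure of the desynchronized episodes [7].

The theory used in [3,4] has two inputs. Slips in successive rotations are assumed to be independent, and their probability is fitted by a linear function of the criticality parameter. To our knowledge, neither has been derived from the dynamics at the boundary of the synchronous time scales.

Here we derive the statistics for a class of hyperbolic oscillators. The exponential distribution survives, but the mean length obeys a different law. Two ingredients are borrowed. The factor $\delta^{1/2}$ per unstable direction is familiar from crises [8] and from extremes of smooth observables [9,10]; the heuristic argument of [10] leaves a slowly varying factor undetermined. Our proof of the exponential law adapts the return time method of [11,12]. The main new step is to find the factor contributed by the tail of the wavelet. For the role of the weights in extremes of moving averages of independent variables, see [13].

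As in [4], the phases are $\varphi_j(s,t)=\arg W_j(s,t)$, $j=1,2$, where

$$
W_j(s,t)=\frac1{\sqrt s}\int x_j(u)\,\psi^*\Big(\frac{u-t}{s}\Big)du,\qquad \psi(\eta)=\pi^{-1/4}e^{i\Omega_0\eta-\eta^2/2}. \tag{1}
$$

Any $\Omega_0>0$ is allowed, including the usual $\Omega_0=2\pi$. A scale is synchronous if $\Delta\varphi=\varphi_1-\varphi_2$ is bounded in time. We treat the lower end $s_l$ of the synchronous range; the upper end is handled in the same way. Put

$$\delta=s_l-s,\qquad L=\ln(1/\delta).$$

Ref. [4] reports an exponential distribution of the laminar lengths and, with constants $T_0$ and $s_t$, the mean length

$$
\langle l\rangle\simeq T_0\Big[1-1\Big/\ln\frac{s-s_t}{s_l-s_t}\Big]\sim\frac{T_0(s_l-s_t)}{\delta}\qquad(\delta\to0). \tag{2}
$$

We describe the synchronized pair by its returns to a Poincaré section:

$$
\begin{gathered}
\theta_{n+1}=f(\theta_n),\qquad y_{n+1}=Y(\theta_n,y_n),\qquad t_{n+1}=t_n+r(\theta_n),\\
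x_j(t)=X_j(t-t_n,\theta_n,y_n)\quad\text{in the cycle } t_n\le t<t_{n+1}.
\end{gathered}\tag{3}
$$

All functions are smooth. The map $f$ is an expanding map of the $d$-dimensional torus with $D$ preimages per point, so $d$ is the number of positive Lyapunov exponents. The return time satisfies $0<r_{\min}\le r\le r_{\max}$. The stable variables $y$ lie in a compact convex set, and $\|\partial_yY\|\le e^{-\kappa r(\theta)}$ with $\kappa>0$. Suspensions of Smale–Williams attractors are of this form.

A trajectory on the attractor is a sequence $\omega=(\theta_n)_{n\in\mathbb Z}$, with $t_0=0$. We write $F$ for the shift by one cycle. The letters $C,c$ denote positive constants independent of $\delta$.

We use two standard facts about expanding maps [14]. First, $f$ has an ergodic invariant probability $\mu$ with a smooth positive density, and

$$
\Big|\int\chi\cdot(u\circ f^k)\,d\mu-\int\chi\,d\mu\int u\,d\mu\Big|\le Ce^{-ck}\|\chi\|_{\rm Lip}\sup|u|. \tag{4}
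$$

We also write $\mu$ for its extension to trajectories, and put $\bar r=\int r\,d\mu$.

The second fact is bounded distortion. For $\theta_0$ in a small closed ball $B$, write $\omega=(\theta,b)$, where $\theta=\theta_0$ and the *past* $b$ is the sequence of inverse branches giving $\theta_{-1},\theta_{-2},\dots$. A cylinder of depth $n$ fixes the first $n$ branches. Let $\mathsf P$ be the conditional law of $b$ at the center of $B$, and let $J_n=|\det Df^n|$. Then

$$
d\mu\asymp d\theta\,d\mathsf P(b),\qquad \mathsf P(\text{cylinder of depth }n)\asymp1/J_n(\theta_{-n}), \tag{5}
$$

where $\asymp$ means equality up to bounded factors. In particular, each next branch has conditional probability between $c$ and $1-c$. Since inverse branches contract, $\theta_{-n}$ and $t_{-n}$ are Lipschitz in $\theta$, uniformly in $n\ge0$.

With $r_n=\sum_{k<n}r\circ f^k$, the extreme expansion rates per unit time are

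$$
h_-=\liminf_{n\to\infty}\min_\theta\frac{\ln J_n}{r_n},\qquad h_+=\limsup_{n\to\infty}\max_\theta\frac{\ln J_n}{r_n}.
$$

Both are positive. If $J_1$ and $r$ are constant, both equal the Kolmogorov entropy $h=(\ln D)/r$.

The contribution of the $n$th cycle to (1) carries a factor $e^{-cn^2}$, while the $\theta$-derivatives of $\theta_n,y_n,t_n$ grow at most exponentially in $|n|$. Hence $W_j$ is smooth in $(s,t,\theta)$, with derivatives continuous in $b$.

Let $s_0$ be a synchronous scale at which $W_1W_2$ does not vanish on any trajectory. Let $s_l>0$ be the largest scale below $s_0$ at which it does vanish somewhere, and call these zeros the *first zeros*. We assume that they are nondegenerate in the following sense.

**(A)** All first zeros belong to one oscillator, whose index we drop. There are a set $V=B\times\mathcal C$, with $\mathcal C$ a finite union of cylinders, and a rectangle $R=[s',s'']\times[t',t'']$, with $s'<s_l<s''\le s_0$ and $t''-t'<r_{\min}$, such that:

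1. For each $\omega\in V$, $W$ has exactly one zero $(S(\omega),T(\omega))$ in $R$. It is interior, and the Jacobian $\mathrm{Im}(\overline{\partial_tW}\,\partial_sW)$ there is nonzero and has a fixed sign.
2. The Hessian of $S$ in $\theta$ is negative definite on $V$, and $S<s_l$ for $\theta\in\partial B$.
3. Up to a shift by whole cycles, every first zero is one of these zeros.

Thus $\max_VS=s_l$. By the implicit function theorem, (A) holds whenever the first zero is unique and its Jacobian and Hessian are nondegenerate. It also persists under small smooth changes of the system. Set

$$
U=\{\omega\in V:S(\omega)>s_l-\delta\},\qquad p=\mu(U).
$$

**Lemma.** *Under (A), every scale in $(s_l,s_0]$ is synchronous. For small $\delta$ and almost every trajectory,*

$$
\Delta\varphi(s_l-\delta,t)=\Delta\varphi(s_l+\delta,t)\pm2\pi\mathcal N(t)+\mathrm{const}+O(\delta) \tag{6}
$$

*at all times $t>0$ outside the windows $t_n+[t',t'']$ with $F^n\omega\in V$. Here $\mathcal N(t)$ counts the times $t_n+T(F^n\omega)$ in $(0,t)$ for which $F^n\omega\in U$.*

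The lemma is proved below, after the statistical laws. It says that the slips are exactly the visits to $U$. By the ergodic theorem, the mean interval between slips is $\bar r/p$. We shall see that $p>0$, so $s_l$ is indeed the boundary of the synchronous range.

Slips may come in bursts. We therefore assign slips at most $N=\lceil L^2\rceil$ cycles apart to the same turbulent phase, and call the longer gaps laminar phases. All the estimates of $\langle l\rangle$ below also hold for the ungrouped mean $\bar r/p$.

**Theorem 1.** *Assume (A). As $\delta\to0$, the fraction of laminar phases longer than $z\langle l\rangle$ tends to $e^{-z}$ for every $z>0$, and*

$$
c\,\delta^{-d/2}\le\langle l\rangle\le\delta^{-d/2-h_+/\kappa-o(1)}. \tag{7}
$$

For strong dissipation the exponent is therefore close to $d/2$. Our main result concerns the limiting case, in which the signal does not depend on the stable variables.

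**(B)** The waveform $X$ is independent of $y$. There are a continuous function $a$ and a bounded function $g>0$ on some interval $(0,v_0]$ such that, uniformly over pairs with $f(\theta)=f(\theta')$,

$$
X(r(\theta')-v,\theta')-X(r(\theta)-v,\theta)=g(v)\,[a(\theta')-a(\theta)+o(1)],\qquad v\downarrow0.
$$

This describes how two signals with a common future merge. If the waveforms first differ in the $k$th derivative, then $g=v^k$. Flat profiles such as $e^{-1/v}$ are also allowed.

Call a pair $(\theta,\alpha)$ a *tie* if the maximum of $a(\theta')\cos\alpha$ over $\theta'\in f^{-1}(\theta)$ is attained more than once. Let $Z$ be the closed set of ties. Define

$$
G(\theta,\alpha)=\big(f(\theta),\ \alpha-\Omega_0r(\theta)/s_l \bmod 2\pi\big),\qquad \zeta=\max_\nu\nu(Z),
$$

where $\nu$ runs over the $G$-invariant probabilities. One has $\zeta<1$ unless a whole orbit of $G$ consists of ties. We call the case $\zeta=0$ *nonresonant*, and give criteria for it below.

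**Theorem 2.** *Assume (A) and (B). As $\delta\to0$,*

$$
h_--\frac{\zeta\ln D}{r_{\min}}-o(1)\ \le\ \frac{\ln\big(\delta^{d/2}\langle l\rangle\big)}{s_l\sqrt{2L}}\ \le\ h_++o(1). \tag{8}
$$

*Whenever $\zeta<1$, the middle expression stays above a positive constant. In the nonresonant case with $h_-=h_+=h$,*

$$
\langle l\rangle=\delta^{-d/2}\exp\Big\{[h+o(1)]\,s_l\sqrt{2\ln(1/\delta)}\Big\}. \tag{9}
$$

Hence, for $\zeta<1$, the mean length is not asymptotic to any constant multiple of a power of $\delta$. The product $\delta\langle l\rangle$, which has a finite positive limit according to (2), tends to zero for $d=1$ and to infinity for $d\ge2$.

**Proof of Theorem 1.** We first estimate $p$. Let $\omega,\omega'\in V$ have the same $\theta_n$ for $n\ge-m$, and let $x,x'$ be their signals. Put

$$s=S(\omega),\qquad \tau=T(\omega)-t_{-m},\qquad \Delta(v)=x'(t_{-m}-v)-x(t_{-m}-v).$$

At the zero belonging to $\omega$, the transform of $x'$ equals

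$$
E=\pi^{-1/4}s^{-1/2}\int\Delta(v)\,e^{i\Omega_0(\tau+v)/s-(\tau+v)^2/2s^2}dv. \tag{10}
$$

As $m\to\infty$ the two zeros approach each other uniformly. The mean of the derivative of $W(\cdot\,;\omega')$ along the segment joining them therefore approaches the derivative of $W(\cdot\,;\omega)$ at its zero, which is uniformly invertible. Solving for the displacement of the zero gives

$$
S(\omega')-S(\omega)=\mathrm{Re}\,[\xi(\omega)E]+o(|E|), \tag{11}
$$

uniformly, with a continuous nonvanishing complex function $\xi$.

Contraction of $y$ gives $|\Delta(v)|\le Ce^{\kappa v}$. Under (B), $\Delta$ is bounded and vanishes for $v<0$. So for large $m$,

$$
|S(\omega')-S(\omega)|\le
\begin{cases}Ce^{-\kappa\tau}&\text{in general},\\ Ce^{-\tau^2/2s^2}&\text{under (B).}\end{cases} \tag{12}
$$

Take a first zero $(\theta_*,b_*)$. For $|\theta-\theta_*|\le c\sqrt\delta$ we have $S(\theta,b_*)>s_l-\delta/2$. Put $\tau_*=L/\kappa$ in general and $\tau_*=s_l\sqrt{2L}$ under (B). By (12), any past that follows $b_*$ for a time $\tau_*+C$ changes $S$ by less than $\delta/2$. Together with (5), this gives the left inequality in

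$$
\delta^{d/2}e^{-[h_++o(1)]\tau_*}\le p\le C\delta^{d/2}\,\mathsf P(\mathcal C_\delta). \tag{13}
$$

Here $\mathcal C_\delta$ is the set of pasts that occur in $U$. The right inequality holds because, by uniform concavity, the section of $U$ with a given past lies in a ball of radius $C\sqrt\delta$. In particular, $\delta^C\le p\le C\delta^{d/2}$.

Next we approximate the indicator $1_U$. Let $\eta=p^8$. Uniform concavity along lines in $B$ gives

$$\mu\{\omega\in V:|S-s_l+\delta|\le2\eta\}\le C\sqrt\eta=Cp^4.$$

Choose $n=O(L)$ so that the bound (12) is below $\eta$ for $m=n$. In each cylinder of depth $n$, replace the past by a fixed representative, and call the resulting function $\tilde S$. Let $\chi$ equal $(\tilde S-s_l+\delta)/\eta$, truncated to $[0,1]$, on $V$, and zero elsewhere.

The function $\chi$ depends only on $\theta_{-n}$ and vanishes near $\partial B$. Its Lipschitz norm in $\theta_{-n}$ is at most $\delta^{-C}$, and $\|\chi-1_U\|_{L^1}\le Cp^4$. Since $e^{-cN}$ is smaller than any power of $\delta$, (4) gives

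$$
\mu(U\cap F^{-k}U)\le2p^2\qquad(k>N). \tag{14}
$$

Let $K(\omega)$ be the least $k\ge1$ with $F^k\omega\in U$. Laminar phases start in the set $U'=U\cap\{K>N\}$. Put $q=\mu(U')$. If $\omega\in U$ makes no visit to $U$ in $(N,2N]$, then its last visit in $[0,N]$ belongs to $U'$. Thus $p-2Np^2\le(N+1)q$, and for small $\delta$,

$$
\frac{p}{2N+2}\le q\le p. \tag{15}
$$

The function $\chi\prod_{k=1}^N(1-\chi\circ F^k)$ is within $CNp^4$ of $1_{U'}$ in $L^1$. Its Lipschitz norm in $\theta_{-n}$ is at most $e^{CN}$. Take $M=C'N$ with a sufficiently large integer $C'$. By (4),

$$
\int_{U'}u\,d\mu=q\int u\,d\mu+o(q), \tag{16}
$$

uniformly over functions $0\le u\le1$ of $\theta_{M-n}$.

For $N\le k\le q^{-2}$, apply (16) to $u=\prod_{M<i\le k}(1-\chi\circ F^i)$. Replacing $\chi$ by $1_U$ costs at most $Ckp^4=o(q)$. By (14) and (15), the points of $U'$ that visit $U$ in $(N,M]$ have measure at most $2Mp^2=o(q)$. Also $\mu\{K\le M\}\le Mp\to0$. Writing $u_k=\mu\{K>k\}$, we obtain, uniformly in this range of $k$,

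$$
u_k-u_{k+1}=\mu(U'\cap\{K>k\})=q\,[u_k+o(1)]. \tag{17}
$$

The first equality is stationarity and holds for all $k\ge N$. Since $u_N\to1$, iteration gives $u_k=(1-q)^{k-N}+o(1)$. By (17), the law of $qK$ conditioned on $U'$ tends to the unit exponential law.

It remains to convert cycles into time. The laminar length is $l=t_K+O(1)$. Given $\epsilon>0$, the ergodic theorem provides $k_1$ such that the event

$$|t_{M+k}-t_M-k\bar r|\le\epsilon k\quad\text{for all }k\ge k_1$$

has probability above $1-\epsilon$. It depends only on $\theta_M$, so by (16) its probability conditioned on $U'$ is above $1-\epsilon-o(1)$. Since $Mq\to0$, the variable $ql/\bar r$ also tends in law to the unit exponential.

Kac's formula gives $\int_Ut_K\,d\mu=\bar r$, and $U\setminus U'$ contributes at most $Nr_{\max}p\to0$. Therefore

$$
\langle l\rangle=[1+o(1)]\,\bar r/q. \tag{18}
$$

By ergodicity, averages conditioned on $U'$ equal averages over the laminar phases of almost every trajectory. This proves the exponential law, and (7) follows from (13), (15) and (18). ∎

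**Proof of Theorem 2.** By (15) and (18), $\ln\langle l\rangle=-\ln p+O(\ln L)$. The left inequality in (13) thus gives the upper bound in (8). For the lower bound we must estimate $\mathsf P(\mathcal C_\delta)$. We show that a slip dictates the past, apart from near ties, for a time close to $s_l\sqrt{2L}$.

We begin by evaluating (10). Remove the factor $\pi^{-1/4}s^{-1/2}e^{i\Omega_0\tau/s-\tau^2/2s^2}$ and compare the remaining integral with

$$I=\int_0^{v_0}g(v)\,e^{-v\tau/s^2}dv.$$

For any small fixed $v_1>0$, the range $v>v_1$ contributes $O(e^{-v_1\tau/s^2})$ to both integrals, whereas $I\ge c(v_1)e^{-v_1\tau/2s^2}$. Only small $v$ therefore matter. There (B) applies, and $e^{i\Omega_0v/s-v^2/2s^2}$ is close to one. With $\phi=\arg\xi(\omega)$, relation (11) becomes

$$
S(\omega')-S(\omega)=\Gamma\,\Big\{\big[a(\theta'_{-m-1})-a(\theta_{-m-1})\big]\cos\Big(\frac{\Omega_0\tau}{s}+\phi\Big)+o(1)\Big\} \tag{19}
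$$

uniformly as $m\to\infty$, where

$$\Gamma=\pi^{-1/4}s^{-1/2}|\xi|\,I\,e^{-\tau^2/2s^2}\ge c\,e^{-\tau-\tau^2/2s^2}.$$

Next we bound the frequency of near ties by a standard compactness argument (compare [15]). Fix a small $\epsilon>0$. Let $Z_\eta$ be the closed set where the two largest of the $D$ numbers $a(\theta')\cos\alpha$, $\theta'\in f^{-1}(\theta)$, differ by at most $\eta$.

We claim that for some $\eta>0$, every sufficiently long orbit segment of $G$ has at most a fraction $\zeta+\epsilon$ of its points in $Z_\eta$. Otherwise, take violating segments with lengths tending to infinity and $\eta\to0$. A limit $\nu$ of their empirical measures is invariant and has $\nu(Z_\eta)\ge\zeta+\epsilon$ for every $\eta$. Then $\nu(Z)\ge\zeta+\epsilon$, a contradiction. Fix such an $\eta$.

For $b\in\mathcal C$, let $\omega_b=(\theta_b,b)$ be the unique maximizer of $S(\cdot,b)$ on $B$. The quantities $\theta_b$, $T(\omega_b)$ and $\phi(\omega_b)$ are continuous in $b$. Split $\mathcal C$ into cylinders of a large fixed depth $m_0$. In each, take the values $\bar\theta,\bar T,\bar\phi$ of these quantities at one reference past.

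For $b$ in such a cylinder, let $\bar\theta_{-m}$ be the backward orbit of $\bar\theta$ along $b$, and put

$$
\bar\tau_m=\bar T+\sum_{i=1}^m r(\bar\theta_{-i}),\qquad \alpha_m=\Omega_0\bar\tau_m/s_l+\bar\phi .
$$

For $m\ge m_0$ these depend only on the first $m$ branches of $b$. Moreover,

$$G(\bar\theta_{-m-1},\alpha_{m+1})=(\bar\theta_{-m},\alpha_m).$$

The differences between $\bar\theta_{-m},\bar\tau_m$ and the true values along $\omega_b$ tend to zero as $m_0\to\infty$, uniformly in $m$ and $b$.

Now let $b\in\mathcal C_\delta$, and consider depths $m\ge m_0$ with

$$\bar\tau_m\le\tau_\delta:=(1-\epsilon)s_l\sqrt{2L}.$$

Apply (19) to $\omega=\omega_b$, letting $\omega'$ take any branch at step $m+1$. We have three estimates:

- $S(\omega')-S(\omega_b)\le\delta$, because $S(\omega')\le s_l$.
- $\Gamma\ge\exp[-(1-\epsilon)^2L-O(\sqrt L)]\ge\delta^{1-\epsilon}$ for small $\delta$.
- Replacing $s$ by $s_l$ in the cosine changes it by $O(\delta\sqrt L)$.

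Choosing first $m_0$ large and then $\delta$ small, we conclude that

$$
\big[a(\theta')-a(\bar\theta_{-m-1})\big]\cos\alpha_m\le\eta\qquad\text{for all }\theta'\in f^{-1}(\bar\theta_{-m}). \tag{20}
$$

Consequently, unless $(\bar\theta_{-m},\alpha_m)\in Z_\eta$, the next branch of $b$ is determined by the preceding ones. It is the branch that maximizes $a\cos\alpha_m$.

Cut each $b\in\mathcal C_\delta$ at the first depth $n$ with $\bar\tau_n>\tau_\delta$. Then

$$\tau_\delta/r_{\max}-C\le n\le\tau_\delta/r_{\min}+C.$$

The resulting words are the leaves of a tree. Beyond depth $m_0$ this tree branches only at near ties, and each path contains at most $(\zeta+\epsilon)n$ of them. A tree with at most $D$ children per node and at most $k$ branching nodes per path has at most $D^k$ leaves. By (5), each word has probability at most $Ce^{-(h_--\epsilon)\tau_\delta}$. Hence

$$
\mathsf P(\mathcal C_\delta)\le C\exp\Big\{-\Big[h_--\epsilon-\frac{(\zeta+\epsilon)\ln D}{r_{\min}}\Big]\tau_\delta\Big\}.
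$$

Inserting this into (13) and letting $\epsilon\to0$ proves (8), and with it (9).

Finally, suppose only that $\zeta<1$, and take $\epsilon<1-\zeta$. Every path has at least $k=(1-\zeta-\epsilon)\tau_\delta/r_{\max}-C$ nodes with a single child. At such a node the conditional probability of staying in the tree is at most $1-c$. Induction over the tree gives $\mathsf P(\mathcal C_\delta)\le(1-c)^k\le Ce^{-c'\sqrt L}$, which proves the remaining assertion. ∎

Nonresonance can be checked directly. Let $Z_a$ be the set of $\theta$ for which the maximum or the minimum of $a$ on $f^{-1}(\theta)$ is attained more than once. Every tie has $\theta\in Z_a$ or $\cos\alpha=0$. Suppose that $Z_a$ has measure zero for all $f$-invariant measures, as it does when it is finite and contains no periodic point. Then $\zeta=0$ in each of the following two cases.

The first is constant $r$ with $\Omega_0r/(\pi s_l)$ irrational. Here $\alpha$ is uniformly distributed under every invariant measure.

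The second is $d=1$ with analytic $f$ and $r$, provided that no periodic orbit has a time period in $(\pi s_l/\Omega_0)\mathbb Q$. This excludes only countably many values of $s_l$. To prove the claim, suppose that an invariant $\nu$ gives positive mass to $\{\cos\alpha=0\}$. By recurrence it gives positive mass, for some $k\ge1$, to

$$\{\cos\alpha=0,\ \Omega_0r_k(\theta)\in\pi s_l\mathbb Z\}.$$

If $r_k$ is constant, a fixed point of $f$ has an excluded period. Otherwise this set is finite, so $\nu$ has an atom. An atom is periodic under $G$, which again gives an excluded period.

We now turn to the mechanism of the slips. It rests on the winding of the wavelet phase around a simple zero, a known feature of such transforms (see, e.g., [16]).

**Proof of the Lemma.** Along the boundary of a rectangle in the $(s,t)$ plane, $\arg W_j$ changes by $2\pi$ times the number of zeros inside, counted with the signs of their Jacobians. For $s\in(s_l,s_0]$, the rectangle $[s,s_0]\times[0,t]$ contains no zeros. By compactness, its two sides of constant time contribute a bounded amount. Locking at $s_0$ therefore implies locking at $s$.

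Every first zero is interior to $V\times R$. By compactness, for small $\delta$ all zeros with $|s-s_l|\le\delta$ have the form $(S(F^n\omega),\,t_n+T(F^n\omega))$ with $F^n\omega\in V$. For the same reason, $|W_1|,|W_2|\ge c$ at these scales outside the windows.

Almost surely no zero lies exactly at the scale $s_l-\delta$, since level sets of $S$ have measure zero. Apply the winding formula to a rectangle with scales $[s_l-\delta,s_l+\delta]$ and with both end times outside the windows. Its short sides contribute $O(\delta)$. The zeros inside are those with $F^n\omega\in U$, and they all have the same sign. This is (6). ∎

On the rotating plane of [3,4] the state is $W_2e^{-i\varphi_1}$, whose argument is $-\Delta\varphi$. The lemma thus identifies the cycles in which the trajectory on that plane gains a turn around the origin.

Two further consequences clarify the meaning of (9). First, replace the Morlet wavelet by a smooth wavelet with compact support, and assume (A) and (B). Then $S$ depends on finitely many branches. Each of the finitely many nondegenerate maxima with $S=s_l$ contributes an asymptotically ellipsoidal set to $U$, so $p\sim C\delta^{d/2}$. For $d=2$ this is exactly the linear probability law of [4]. The extra factor in (9) is therefore due to the tail of the wavelet.

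Second, add to the signals any perturbation bounded by a small $\sigma$, such as bounded noise or a weak dependence on $y$. Then $W_j$ and its first derivatives in $(s,t)$ change by $O(\sigma)$, and so does the position of each zero. The slip frequency lies between its unperturbed values at $\delta-C\sigma$ and $\delta+C\sigma$. The same estimates of the mean interval between slips therefore apply for $\sigma\ll\delta\ll1$.

To show that all the hypotheses can be met with $\Omega_0=2\pi$, consider a drive and a response that share a carrier and emit pulses with chaotic amplitudes:

$$
\begin{gathered}
x_j(t)=\cos2\pi t-\sum_nA_j(\theta_n)P(t-nr_0),\qquad \theta_{n+1}=2\theta_n \bmod 1,\\
A_1=\beta\,(2+\cos2\pi\theta^{(1)}),\qquad A_2=\beta\,(2+\cos2\pi\theta^{(2)}+\varepsilon\cos2\pi\theta^{(1)}).
\end{gathered}\tag{21}
$$

Here $\theta=(\theta^{(1)},\theta^{(2)})$, the coupling is $0<\varepsilon<1$, and $r_0$ is an integer. The pulse $P$ is smooth, positive on $(-w,w)$, zero elsewhere, and has integral one. Let each cycle end where its pulse ends. Then (B) holds for the response, with $a=-A_2$ and $g(v)=P(w-v)$.

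As $w\to0$ and $r_0\to\infty$, the function $\pi^{1/4}\sqrt s\,W_j$ approaches

$$
Q(s)\,\frac{e^{2\pi it}+\gamma e^{-2\pi it}}{1+\gamma}-A_j(\theta)\,e^{2\pi it/s-t^2/2s^2}, \tag{22}
$$

where

$$\gamma=e^{-8\pi^2s},\qquad Q(s)=s\sqrt{\pi/2}\,(1+\gamma)\,e^{-2\pi^2(s-1)^2}.$$

The convergence is uniform in the past, in $s\in[1/2,1]$ and in $|t|\le r_0/2$. It includes two derivatives, because a pulse with $n\ne0$ contributes at most $C4^{|n|}e^{-cn^2r_0^2}$ to them.

On $[1/2,1]$ we have $Q'>0$ and $16\pi^2\gamma<1/(2s^2)$. Also

$$
|e^{2\pi it}+\gamma e^{-2\pi it}|^2=(1+\gamma)^2-4\gamma\sin^22\pi t\ge(1+\gamma)^2e^{-32\pi^2\gamma t^2}.
$$

A zero of (22) therefore requires $Q(s)\le A_j(\theta)$, and equality forces $t=0$.

Choose $\beta$ so that $(3+\varepsilon)\beta=Q(s_*)$ for some $s_*\in(1/2,1)$. The only zero with $s\in[s_*,1]$ then has $j=2$, $s=s_*$, $t=0$ and $\theta=0$. At this point the $s$-derivative of (22) is $Q'(s_*)>0$, and the $t$-derivative is

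$$2\pi i\,Q(s_*)\Big[\frac{1-\gamma}{1+\gamma}-\frac1{s_*}\Big]\ne0.$$

One is real and the other imaginary, so the Jacobian is nonzero. Nearby, $S=Q^{-1}(A_2(\theta))$ has a negative definite Hessian. At $s_0=1$ the common carrier term dominates both transforms uniformly, so the phases are locked.

These properties persist under the convergence above. Hence (A) holds for (21) when $w$ is small and $r_0$ is large, with $\mathcal C$ the set of all pasts.

In this system $Z_a=\{\theta^{(1)}=1/2\}\cup\{\theta^{(2)}=1/2\}$. No orbit visits either circle twice, so $Z_a$ is null for every invariant measure. Since $\partial S/\partial\beta>0$, the boundary $s_l$ increases strictly with $\beta$ on a small interval. It is therefore irrational for all but countably many $\beta$ in that interval. For these values $\zeta=0$, and

$$
\langle l\rangle=\frac1\delta\,\exp\Big\{\Big[\frac{\ln4}{r_0}+o(1)\Big]s_l\sqrt{2\ln(1/\delta)}\Big\}.
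$$

Conditions (A) and $\zeta<1$ are open, and (B) does not depend on the choice of $f$ here. So the failure of (2) persists when any sufficiently weak smooth coupling is added to the map in (21).

In conclusion, at a nondegenerate boundary of the synchronous time scales of the systems (3), the slips are zeros of one wavelet transform and the laminar lengths are asymptotically exponential. In the strongly dissipative limit the leading exponent of their mean is $d/2$, so the exponent in (2) corresponds to two unstable directions. The Morlet window adds an unbounded factor, because a slip requires the trajectory to follow an essentially prescribed past for a time $s_l\sqrt{2\ln(1/\delta)}$.

These results are asymptotic as $\delta\to0$, and they do not contradict the use of (2) as a fit over the whole intermittent range. For nonuniform expansion the constant in (9) is only bracketed, by (8). The Rössler system and the circuit of [4] are not known to be of the form (3), and the extension to such systems remains open.

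**References**

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

[2] A. E. Hramov and A. A. Koronovskii, Chaos **14**, 603 (2004); Physica D **206**, 252 (2005).

[3] A. E. Hramov, A. A. Koronovskii, M. K. Kurovskaya, and S. Boccaletti, Phys. Rev. Lett. **97**, 114101 (2006).

[4] M. O. Zhuravlev, A. A. Koronovskii, O. I. Moskalenko, A. A. Ovchinnikov, and A. E. Hramov, Phys. Rev. E **83**, 027201 (2011); arXiv:1302.4080.

[5] M. O. Zhuravlev, A. A. Koronovskii, O. I. Moskalenko, and A. E. Khramov, Tech. Phys. Lett. **39**, 626 (2013).

[6] O. I. Moskalenko, A. A. Koronovskii, A. E. Khramov, and M. O. Zhuravlev, Tech. Phys. **60**, 933 (2015).

[7] S. Ahn, C. Park, and L. L. Rubchinsky, Phys. Rev. E **84**, 016201 (2011).

[8] C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. Lett. **57**, 1284 (1986).

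[9] M. P. Holland, R. Vitolo, P. Rabassa, A. E. Sterk, and H. W. Broer, Physica D **241**, 497 (2012); arXiv:1107.5673.

[10] V. Lucarini, D. Faranda, J. Wouters, and T. Kuna, J. Stat. Phys. **154**, 723 (2014); arXiv:1301.0733.

[11] M. Hirata, B. Saussol, and S. Vaienti, Commun. Math. Phys. **206**, 33 (1999).

[12] M. Abadi and B. Saussol, Stoch. Process. Appl. **121**, 314 (2011); arXiv:1003.4856.

[13] R. A. Davis and S. I. Resnick, Ann. Probab. **19**, 312 (1991).

[14] V. Baladi, *Positive Transfer Operators and Decay of Correlations* (World Scientific, 2000), Chap. 2.

[15] M. Shub and B. Weiss, Ergod. Theory Dyn. Syst. **11**, 535 (1991).

[16] N. Holighaus, G. Koliander, Z. Průša, and L. D. Abreu, arXiv:1906.00738.
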